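# Testing on wave packets: a short proof of the emergence of quantum dynamics for contact Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faure and Tsujii proved that the transfer operator of a contact Anosov flow agrees with the quantization of a bundle map over the symplectization, up to a finite rank operator and an error of arbitrarily fast exponential decay. We give a short self-contained proof, for every dimension, every smooth vector bundle and any number of bands. The statement bounds an essential norm at a fixed time, so it can be tested on sequences of wave packets that go to infinity. After extraction, such a sequence either moves away from the trapped set or converges to a Schwartz function on the Heisenberg group, where the problem is linear. No expansion of kernels and no symbolic calculus are needed. The band structure of the Ruelle spectrum is a short corollary.

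## 1 Introduction

### 1.1 Context

The correlations of an Anosov flow are governed by its Ruelle resonances, the eigenvalues of the generator on anisotropic spaces [BL07, FS11]. For contact Anosov flows, Liverani proved exponential mixing [Li04], and Tsujii gave an explicit bound on the essential spectral radius [Ts10]; see also [NZ15]. Faure and Tsujii [FT24, Theorem 1.5] described the transfer operator below that radius, to any exponential order, by a quantum evolution operator. The purpose of this paper is to give a simpler proof of their theorem.

#### Related papers

- The proof in [FT24] imports propagation of singularities and decay outside the trapped set from [FT23]. It then approximates phase space kernels by metaplectic operators, with remainder estimates, and builds a calculus of operator valued Hölder symbols. We know of no other proof. The recent work [Fa26b] builds on [FT24], and Cekić and Guillarmou [CG21] obtain the first band in dimension 3 by another method.
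- The weight, the shape of the wave packets and the quantum operator used here come from [FT23, FT24]. The tensor factorization of the linear model and the Taylor projectors go back to [Fa07, FT15]. The separation into a compact, a central and a hyperbolic region is already in [Ts10].
- The principle that Fourier integral operators preserve wave packets is due to Córdoba and Fefferman [CF78].
- Estimating an essential norm by models at infinity is the method of limit operators [RRS04], used for Toeplitz algebras in [Su07, BI12]. Proposition 2.6 adapts this idea. Tangent models at infinity in $T^*M$ also appear in [Fa26a], for the essential spectrum of a magnetic Laplacian.
- Proposition B.3 uses the usual Lasota–Yorke iteration, as in [He93].

### 1.2 The model

Let $X$ be the Reeb vector field of a smooth contact form $\mathcal A$ on a closed manifold $M$ of dimension $2d+1$, with volume $dm=|\mathcal A\wedge(d\mathcal A)^d|/d!$. We assume that its flow $\phi^t$ is **Anosov**. Thus $H:=\operatorname{Ker}\mathcal A=E_s\oplus E_u$ is an invariant splitting into Lagrangian subbundles, Hölder continuous of some exponent $\beta\in(0,1]$, and for some $\theta>0$
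$$\|d\phi^t|_{E_s}\|+\|d\phi^{-t}|_{E_u}\|\le Ce^{-\theta t},\qquad t\ge0.$$
We fix any continuous Euclidean metric $|\cdot|_m$ on $H$ compatible with $d\mathcal A$.

Let $F\to M$ be a smooth Hermitian vector bundle and $X_F$ a derivation over $X$. Then
$$(e^{tX_F}u)(m)=\Gamma_t(m)\,u(\phi^tm)$$
for a smooth linear cocycle $\Gamma_t$. We fix $c_F$ with $\|\Gamma_t\|\le Ce^{c_Ft}$ for $t\geq0$. The lifted flow $\tilde\phi^t=(d\phi^t)^*$ on $T^*M$ covers $\phi^{-t}$ and preserves the **symplectization**
$$\Sigma=\{\omega\mathcal A(m):\ m\in M,\ \omega\neq0\}.$$

**Notation.** We write $\langle s\rangle=(1+|s|^2)^{1/2}$. Scalar products are antilinear in the first variable. The Liouville measure in dimension $2n$ is always divided by $(2\pi)^n$. The essential norm $\|\cdot\|_{\rm ess}$ is the distance to the finite rank operators. From Section 4 on, constants $C$ are independent of $t$, and constants $C_t$ may depend on it.

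### 1.3 Main result

#### The classical dynamics

Put $A_t=d\phi^t|_{E_s}$ and $L_Ah=|\det A|^{1/2}\,h\circ A$. The operator
$$\mathcal L_t=L_{A_t}\otimes\Gamma_t$$
sends $F_{\phi^tm}$-valued functions on $E_s(\phi^tm)$ to $F_m$-valued functions on $E_s(m)$. We omit base points when they are determined by the fibre on which an operator acts.

On homogeneous polynomials of degree $k$, normed by the supremum on the unit ball, $\mathcal L_t$ has norm $|\det A_t|^{1/2}\|A_t\|^k\|\Gamma_t\|$. So the band exponents of [FT24] are
$$\gamma_k^\pm=\lim_{t\to\pm\infty}\frac1t\log n_k(t),\qquad n_k(t)=\sup_M|\det A_t|^{1/2}\|A_t\|^k\|\Gamma_t\|.\tag{1.1}$$
Let $T=T_{[0,K]}$ send a function to its Taylor polynomial of order $K$ at $0$. It commutes with $\mathcal L_t$.

Let $N$ be the symplectic normal bundle of $\Sigma$. The projection to $TM$, multiplied by $|\omega|^{1/2}$, identifies $N$ with $H$ and its subbundle $N_s$ with $E_s$. The **classical dynamics** acts on fields $h(\rho)$, $\rho\in\Sigma$, of $F$-valued functions on $N_s$ by
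$$(e^{tX_{\mathcal F}}h)(\tilde\phi^t\rho)=\mathcal L_th(\rho).$$

#### The quantum dynamics

The anisotropic Sobolev space $\mathcal H_W$ has norm $\|u\|_W=\|W\mathcal Tu\|_{L^2}$. Here $\mathcal T$ is a wave-packet transform (Section 2.3) and $W$ is the weight (4.1), which depends on a large exponent $R$. The operator $\mathrm{Op}(\chi_{\Sigma,\sigma})=\mathcal T^\dagger\chi_{\Sigma,\sigma}\mathcal T$ cuts off at distance $\sigma$ from $\Sigma$ (Section 4.1). The **quantum evolution operator** is
$$Q_t=\mathrm{Op}_\Sigma\big(e^{tX_{\mathcal F}}T_{[0,K]}\big):=\mathcal T^\Delta_{N_s}\,\Upsilon_t^{1/2}\,e^{tX_{\mathcal F}}\,T_{[0,K]}\,\mathcal T_{N_s}.\tag{1.2}$$
The map $\mathcal T_{N_s}$ takes Gaussian wave-packet coefficients near $\Sigma$, pulls them back to $N$, and applies the adjoint Bargmann transform in each fibre. The map $\mathcal T_{N_s}^\Delta$ goes the other way, and $\Upsilon_t^{1/2}$ is the metaplectic correction. The formulas are in Section 4.3.

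**Theorem 1.1** (Emergence of quantum dynamics [FT24, Theorem 1.5]). *Let $K\in\mathbb N$ and let $R$ be large enough. For every $\epsilon>0$ there is $C>0$ with the following property. For each $t>0$ there is $\sigma_t$ such that, for every $\sigma>\sigma_t$, some finite rank operator $R_{\sigma,t}$ satisfies*
$$\Big\|e^{tX_F}-\mathrm{Op}(\chi_{\Sigma,\sigma})\,\mathrm{Op}_\Sigma\big(e^{tX_{\mathcal F}}T_{[0,K]}\big)\,\mathrm{Op}(\chi_{\Sigma,\sigma})-R_{\sigma,t}\Big\|_{\mathcal H_W}\le Ce^{t(\gamma_{K+1}^++\epsilon)}.$$

#### Comments on the definitions

Formula (1.2) involves auxiliary choices, some of which are left implicit in [FT24]. We fix them as follows.

- Near $\Sigma$, [FT24] suppresses the chart index of $\mathcal T$ and works with the Gaussian packets of one adapted metric. We call these packets $G_\rho$ and use them in (1.2). In the norm and in $\mathrm{Op}(\chi_{\Sigma,\sigma})$, any wave-packet transform is allowed.
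- In [FT24], $\exp_N$ is introduced as a Riemannian exponential map and is replaced in the computations by that of the Euclidean metric frozen at the base point. We take the frozen one as the definition.
- Our $\Upsilon_t^{1/2}$ has the modulus given in [FT24]. It also carries the phase which is absorbed there when $L_{A_t}$ is identified with a normalized metaplectic operator. This phase is trivial if $E_s\perp E_u$.
- The bundle $F$ is omitted from the proofs in [FT24]. We apply the scalar formulas in local trivializations where $X_F$ is differentiation along the flow.

### 1.4 Sketch of proof

1. Up to a constant independent of $t$, the essential norm of an operator that preserves wave packets is bounded by its action on single packets at points $\rho_n\to\infty$.
2. If $\rho_n$ moves away from $\Sigma$, the weight is essentially constant on the packet. It decreases along the flow at an arbitrarily large rate.
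3. Otherwise we may take $\rho_n\in\Sigma$, and the rescaled packets converge along a subsequence in the Schwartz space. In the limit $e^{tX_F}$ becomes $L_{A_t}\otimes\mathcal L_t$, and $Q_t$ becomes $L_{A_t}\otimes\mathcal L_tT$.
4. The first factor is unitary. The norm of $\mathcal L_t(1-T)$ is controlled by Taylor's formula.

The limits in step 3 need no rate of convergence, and operators are composed only in the linear model. This is where the simplification comes from.

### 1.5 A consequence

**Theorem 1.2** (Band structure [FT24, Theorem 1.7]). *Let $C_1>0$ and let $R$ be large enough. For every $\epsilon>0$ there is $\omega_\epsilon$ such that $(z-X_F)^{-1}$ exists and is uniformly bounded on $\mathcal H_W$ in the region*
$$\operatorname{Re}z>-C_1,\qquad|\operatorname{Im}z|>\omega_\epsilon,\qquad\operatorname{dist}\Big(\operatorname{Re}z,\ \bigcup_k[\gamma_k^-,\gamma_k^+]\Big)\ge\epsilon.$$

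We do not treat the further applications given in [FT24], such as the Weyl law.

### 1.6 Organization of the paper

Section 2 uses only that $X$ is transverse to $H$. Section 3 adds the contact structure and Section 4 the hyperbolicity. Sections 5 and 6 prove the two theorems. The appendices treat the linear model and do not depend on Sections 2–6. No estimate of [FT23, FT24] is used.

## 2 Wave packets for a non-vanishing vector field

### 2.1 Flow boxes and wave packets

Fix a smooth linear connection on $TM$ that preserves $H$, and put
$$\kappa_m(x,z)=\phi^z(\exp_mx),\qquad x\in H_m,\ z\in\mathbb R.$$
Choose $L>0$ so that every $\kappa_m$ is an embedding on $\{|x|,|z|\le6L\}$, and put $\ell=L/20$. We call this chart the **box at $m$**. We trivialize $F$ over it by parallel transport along the rays $\exp_m(sx)$ for a fixed connection, and then by the cocycle along the flow. Thus $X_F=\partial_z$.

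The induced coordinates on $T^*M$ are $(x,z,\xi,\omega)$, with $\omega=\rho(X)$. A covector **lies in** the box if its base point has $|x|,|z|\le4L$. Put
$$\lambda=\lambda(\rho)=\max\Big(1,\ \big(\omega^2+\big|\rho|_H\big|^2\big)^{1/2}\Big).$$
For $\rho=(x_0,z_0,\xi,\omega)$ lying in a box, and a Schwartz function $f(y,z)$ supported in $|z|<L$, define the section
$$f_\rho(x,z)=\lambda^{d/2}\,e^{i\xi(x-x_0)+i\omega(z-z_0)}\,f\big(\sqrt\lambda\,(x-x_0),\,z-z_0\big).\tag{2.1}$$
Here $f$ is first cut off smoothly to $|y|\le\lambda^{1/4}$, and $f_\rho=0$ when $\lambda$ is below a fixed threshold.

All statements in this section concern families of pairs $(u,\rho)$, and the constants depend only on the bounds of the families. Families that are integrated are measurable. A family is **negligible** if $\|u\|_{C^k}=O(\lambda^{-\infty})$ for every $k$. When $f$ is bounded in the Schwartz space $\mathcal S$, the cutoff and the threshold affect (2.1) only by negligible terms.

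**Definition 2.1.** A family $u$ consists of **wave packets at $\rho$, of length $<L'$**, where $L'\le L$, if $u-f_\rho$ is negligible for some family of **profiles** $f$ that is bounded in $\mathcal S$ and supported in a fixed slab $|z|\le L''<L'$. Here $f_\rho$ is taken in the box at the base point of $\rho$.

The profile is determined up to $O(\lambda^{-\infty})$ in $\mathcal S$. It is recovered linearly from $u$ by cutting off and rescaling. Multiplication by a smooth endomorphism preserves wave packets.

### 2.2 Propagation and almost orthogonality

**Lemma 2.2.** *In Definition 2.1 one may use any box in which $\rho$ lies. The operator $e^{tX_F}$ sends wave packets at $\rho$ to wave packets at $\tilde\phi^t\rho$, and its $L^2$-adjoint sends them back. Lengths are preserved, and the bounds are locally uniform in $t$.*

*Proof.* Translate the coordinates so that both base points are at the origin. Near the orbit segment, a change of box, or $\phi^t$ read in two boxes, has the form
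$$(x,z)\mapsto(\psi(x),\,z+\delta(x)),\qquad\psi(0)=0,\quad\delta(0)=0,$$
and acts on $F$ by a matrix $\Gamma(x)$. These maps and $\psi^{-1}$ are bounded in $C^\infty$. The new covector is $(\tilde\xi,\omega)$ with $\tilde\xi=d(\xi\psi+\omega\delta)(0)$, and $\tilde\lambda\asymp\lambda$. The new profile is
$$(\lambda/\tilde\lambda)^{d/2}\,\Gamma(x)\,e^{iE(x)}f\big(\sqrt\lambda\,\psi(x),\,z+\delta(x)\big),\qquad x=\tilde\lambda^{-1/2}y,\quad E=\xi\psi+\omega\delta-\tilde\xi x.$$
We have $E(0)=0$ and $dE(0)=0$, and all $x$-derivatives of $E$ are $O(\lambda)$. So its $y$-derivatives are $O(\langle y\rangle)$. The map $y\mapsto\sqrt\lambda\,\psi(x)$ is bi-Lipschitz with bounded derivatives, and $\delta=O(\lambda^{-1/4})$ on the support. Hence the new profiles are bounded in $\mathcal S$, with the required support.

Finally, $(e^{tX_F})^\dagger$ is $e^{-tX_F}$ followed by a smooth endomorphism. ∎

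Take a box in which the base point of $\rho=(x,z,\xi,\omega)$ has $|x|,|z|\le L$. Unless we say otherwise, it is the box at that point. The **relative position** of a covector $\rho'$ lying in this box is
$$w=\big(\lambda^{1/2}(x'-x),\ z'-z,\ \lambda^{-1/2}(\xi'-\xi),\ \omega'-\omega\big).$$
We call $\rho'$ **near** $\rho$ if it lies in the box and $|w|\le\lambda^{1/4}$. In that case $\lambda':=\lambda(\rho')\asymp\lambda$. Put
$$D(\rho,\rho')=\langle w\rangle\ \text{ if $\rho'$ is near $\rho$},\qquad D(\rho,\rho')=\lambda\lambda'\ \text{ otherwise}.$$
Since $w$ is a symplectic coordinate system, for large $k$
$$\sup_\rho\int_{T^*M}D(\rho,\rho')^{-k}\,d\rho'<\infty.\tag{2.2}$$

**Lemma 2.3.** *Let $u$ be wave packets at $\rho$, let $v,v'$ be wave packets at $\rho'$, and write $D=D(\rho,\rho')$.*

1. *We have $\langle v',u\rangle=O(D^{-\infty})$.*
2. *If $\rho'$ is near $\rho$ and $D$ is bounded, the $v$ are wave packets at $\rho$. The length increases by at most $\sup|z'-z|$.*
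3. *For every $k$, the sections $D^k\langle v',u\rangle\,v$ are wave packets at $\rho$. The three lengths add.*

*In 2 and 3 the resulting length is assumed to be at most $L$.*

*Proof.* The $L^2$ mass of $f_\rho$ outside $\{\sqrt\lambda|x-x_0|\le s\}$ is $O(s^{-\infty})$. So is the mass of its Fourier transform outside
$$\{\lambda^{-1/2}|k_x-\xi|+|k_z-\omega|\le s\}.$$
In particular $\|u\|_{H^j}=O(\lambda^j)$ for every $j\in\mathbb Z$. So the negligible parts contribute $O((\lambda\lambda')^{-\infty})$ to $\langle v',u\rangle$.

We may therefore assume that $\lambda,\lambda'$ are large and that the supports of the main parts meet. Then $\rho'$ lies in the box, and by Lemma 2.2 all three packets have the form (2.1) there.

If $\lambda'/\lambda$ is outside a large fixed interval $[C^{-1},C]$, the two Fourier regions are disjoint for $s=c\max(\lambda,\lambda')^{1/2}$. This gives $O((\lambda\lambda')^{-\infty})$. Otherwise, for large $|w|$ and $s=c|w|$, either the spatial regions or the Fourier regions are disjoint. This gives $O(\langle w\rangle^{-\infty})$, which is also $O((\lambda\lambda')^{-\infty})$ when $|w|>\lambda^{1/4}$. We have proved 1.

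If $\rho'$ is near $\rho$, the profile of $v$ at $\rho$ is obtained from its profile at $\rho'$ by a bounded dilation, a translation and modulation by $w$, and a constant phase. Its seminorms are thus polynomially bounded in $D$. This proves 2 and, with 1, the near case of 3. In the remaining case $D^k\langle v',u\rangle v$ is negligible. ∎

### 2.3 The wave-packet transform and weighted spaces

**Definition 2.4.** A **wave-packet transform** is a map
$$\mathcal Tu(\rho)=\big(\langle\Phi_{j,\rho},u\rangle\big)_{1\le j\le J},\qquad\rho\in T^*M,$$
such that $\mathcal T^\dagger\mathcal T=\mathrm{Id}$ on $L^2(M;F)$ and the $\Phi_{j,\rho}$ are wave packets at $\rho$ of length $<\ell$.

Such transforms exist, by a variant of the construction in [FT23]. A quadratic partition of unity, unitary frames and the square root of the volume density reduce the question to scalar functions supported inside a small cube of a box. Regard this cube, of side $\ell'<\ell$, as a torus. Choose $c\in C_c^\infty(\mathbb R^{2d+1})$ with $\int|c|^2=(2\pi)^{2d+1}$, and put
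$$c_{\xi,\omega}(k)=\langle k\rangle^{-d/2}\,c\big(\langle k\rangle^{-1/2}(k_x-\xi),\,k_z-\omega\big),\qquad
\varphi_\rho=\ell'^{-2d-1}\sum_kc_{\xi,\omega}(k)\,e^{ik\cdot(x-x_0,\,z-z_0)}.$$
Here $k$ runs over the dual lattice and $(x_0,z_0)$ over the cube. For every $k$ we have $\int|c_{\xi,\omega}(k)|^2d\xi\,d\omega=(2\pi)^{2d+1}$, so Parseval's formula gives $\int|\langle\varphi_\rho,u\rangle|^2d\rho=\|u\|^2$.

The functions $\lambda^{d/2}c_{\xi,\omega}$ are bounded in $C_c^\infty$ in the variables $(\lambda^{-1/2}(k_x-\xi),k_z-\omega)$. By Poisson summation, $\varphi_\rho$ is the periodization of a function of the form (2.1). It becomes a wave packet after multiplication by the cutoff of the partition.

We fix $\mathcal T$ and omit the sums over $j$. A positive continuous function $W$ on $T^*M$ is **temperate** if
$$(W(\rho')/W(\rho))^{\pm1}\le CD(\rho,\rho')^k$$
for some $C,k$ and every allowed choice of box. Let $\mathcal H_W$ be the completion of $C^\infty(M;F)$ for the norm $\|u\|_W=\|W\mathcal Tu\|_{L^2}$.

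**Lemma 2.5.** *Let $W$ be temperate. Wave packets $u$ at $\rho$ satisfy $\|u\|_W\le CW(\rho)$. If $\Psi_\rho$, $\rho\in T^*M$, are wave packets at $\rho$, then*
$$\big\|W\langle\Psi_\bullet,u\rangle\big\|_{L^2}\le C\|u\|_W,\qquad\Big\|\int\Psi_\rho\,\varphi(\rho)\,d\rho\Big\|_W\le C\|W\varphi\|_{L^2}$$
*for all $u\in\mathcal H_W$ and all $\varphi$ with $W\varphi\in L^2$. In particular $\mathcal H_W$ does not depend on $\mathcal T$.*

*Proof.* The first claim follows from Lemma 2.3(1) and (2.2). The kernels $(W(\rho)/W(\rho'))^{\pm1}\langle\Psi_\rho,\Phi_{\rho'}\rangle$ are both $O(D(\rho,\rho')^{-\infty})$ and $O(D(\rho',\rho)^{-\infty})$. Apply Schur's test, using $u=\mathcal T^\dagger\mathcal Tu$ for the first inequality. ∎

### 2.4 A test for the essential norm

Call a continuous linear operator $A$ on $C^\infty(M;F)$ **admissible** if, for some $t$, it sends wave packets at $\rho$ of length $<2\ell$ to wave packets at $\tilde\phi^t\rho$ of length $<L/2$.

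**Proposition 2.6.** *Let $W$ be temperate, with $W\circ\tilde\phi^t\le C_tW$ for every $t$. Every admissible operator $A$ is bounded on $\mathcal H_W$. Suppose moreover that every sequence of wave packets $u_n$ of length $<2\ell$, at points $\rho_n\to\infty$, has a subsequence along which*
$$\|Au_n\|_W\le c\,\|u_n\|_W+o(W(\rho_n)).\tag{2.3}$$
*Then $\|A\|_{\rm ess}\le C_0c$, where $C_0$ depends neither on $A$ nor on $t$.*

*Proof.* The operator $S=\mathcal T^\dagger W^{-1}:L^2\to\mathcal H_W$ is bounded by Lemma 2.5, and it is a left inverse of the isometry $W\mathcal T$. So it suffices to estimate $AS$.

Partition $M$, once and for all, into finitely many Borel sets $O$, each contained in the part $\{|x|\le L,\ |z|\le\ell/3\}$ of some box. It suffices to treat functions supported over one set $O$, and we compute $D$ in its box.

*The Gram kernel.* Write
$$\langle A\Phi_{\rho'},A\Phi_\rho\rangle_W=\big\langle e^{-tX_F}A\Phi_{\rho'},\ (e^{tX_F})^\dagger\,\mathcal T^\dagger W^2\mathcal T\,A\Phi_\rho\big\rangle_{L^2}.$$
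By Lemmas 2.2 and 2.3(3) and by (2.2), the first entry is a wave packet at $\rho'$, and the second is $W(\rho)^2$ times a wave packet at $\rho$. So this scalar product is $W(\rho)^2\,O(D(\rho,\rho')^{-\infty})$.

Take the geometric mean of this bound and the symmetric one. The kernel of $(AS)^\dagger AS$ is then
$$O\big((D(\rho,\rho')D(\rho',\rho))^{-\infty}\big).\tag{2.4}$$
By Schur's test, $A$ is bounded.

*Cells.* Fix $r>1$. Cut each shell $4^k\le\lambda<4^{k+1}$ over $O$ into cells, using the grid of side $r$ in the coordinates $(2^kx,2^{-k}\xi,\omega)$. We may discard finitely many cells, because the restriction of $AS$ to a bounded set is Hilbert–Schmidt.

Call two cells neighbours if they contain points with $D\le r$, in either order. For large $\lambda$ such points are near each other, so their shell indices differ by a bounded amount. Hence each remaining cell has at most $C'$ neighbours, with $C'$ independent of $r$ and $A$.

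Decompose $\varphi=\sum\varphi_i$ along the cells and expand $\|AS\varphi\|_W^2$. Use the Cauchy–Schwarz inequality for pairs of neighbours, and (2.4) with Schur's test for the other pairs. This gives
$$\|AS\varphi\|_W^2\le C'\sum_i\|AS\varphi_i\|_W^2+C_Ar^{-1}\|\varphi\|^2.\tag{2.5}$$

*One cell.* Let $\varphi_i$ be any unit vectors supported in the cells, and pick a point $\rho_i$ in each cell. The cells have bounded volume, and $D$ is bounded on them. By Lemma 2.3(2), the sections $u_i=W(\rho_i)S\varphi_i$ are wave packets at $\rho_i$ of length $<2\ell$. So (2.3) gives
$$\limsup_i\|AS\varphi_i\|_W\le c\|S\|.$$
By (2.5), the squared essential norm of $AS$ over $O$ is at most $C'c^2\|S\|^2+C_A/r$. Let $r\to\infty$. ∎

## 3 Limits of wave packets near $\Sigma$ for a contact vector field

### 3.1 Coordinates near $\Sigma$

In the box at $m$ we have $\mathcal A=dz+\alpha_m(x)$, with $\alpha_m=\exp_m^*\mathcal A$. Geodesics tangent to $H$ remain tangent to $H$, so $\alpha_m(x)x=0$. The linear part of $\alpha_m$ is therefore antisymmetric, and
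$$\alpha_m(x)=\tfrac12\,d\mathcal A(x,\cdot)+O(|x|^2).\tag{3.1}$$

At $\rho=\omega\mathcal A(m)$ with $|\omega|\ge1$ we have $\lambda=|\omega|$. We identify $H_m$ with $\mathbb R^d\times\mathbb R^d$ by a **frame** in which
$$\omega\,d\mathcal A=\lambda\Omega,\qquad\Omega(y,y')=y_s\cdot y_u'-y_u\cdot y_s'.$$
We always take an orthonormal basis of $E_s$ and the dual basis of $E_u$. Then $d\phi^t|_H$ is the matrix $P_t=\operatorname{diag}(A_t,A_t^{-T})$. Define
$$U_tf(y,z)=\Gamma_tf(P_ty,z),\qquad\tau^\Sigma_af(y)=e^{\frac i2\Omega(a,y)}f(y-a),\qquad\tau^N_bf(y)=e^{-\frac i2\Omega(b,y)}f(y-b).$$

We parametrize relative positions with respect to $\rho\in\Sigma$ by
$$w=\big(a+b,\ z',\ \tfrac12\Omega(a-b,\cdot),\ \nu\big).\tag{3.2}$$
This change of variables preserves volume. By (3.1), the space $\{b=0\}$ is $T_\rho\Sigma$, and its symplectic orthogonal $N_\rho$ is $\{a=0,\ z'=\nu=0\}$.

Let $\rho[a,z',\nu]$ be the point of $\Sigma$ over $\kappa_m(a/\sqrt\lambda,z')$ with frequency $\omega+\nu$. The Liouville measure of $\Sigma$ is $(2\pi)^{-d-1}|\omega|^d\,d\omega\,dm$. Its density with respect to $(2\pi)^{-d-1}da\,dz'\,d\nu$ is bounded near $\rho$, and tends pointwise to $1$ as $\lambda\to\infty$. The same rescaling around any $\rho\in T^*M$ gives, for large $k$,
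$$\sup_{\rho\in T^*M}\int_\Sigma D(\rho,\rho')^{-k}\,d\rho'<\infty.\tag{3.3}$$

### 3.2 Limit profiles

A **$\Sigma$-sequence** is a sequence $\rho_n=\omega_n\mathcal A(m_n)$ such that $m_n$ converges and $\omega_n$ tends to $+\infty$ or to $-\infty$. We use frames that are continuous over the box at $\lim m_n$.

Wave packets $u_n$ at $\rho_n$ have **limit profile** $f$ if their profiles tend to $f$ in $\mathcal S$. Bounded subsets of $\mathcal S$ are relatively compact. So a limit profile always exists along a subsequence, and pointwise convergence of the profiles is enough.

**Lemma 3.1.** *Let $\rho_n$ be a $\Sigma$-sequence.*

1. *If $u_n$ has limit profile $f$ at $\rho_n$, then $e^{tX_F}u_n$ has limit profile $U_tf$ at $\tilde\phi^t\rho_n$.*
2. *Let $u_n$ be wave packets both at $\rho_n$ and at $\rho_n'=\rho_n[a,z',\nu]$. Then $u_n$ has limit profile $f$ at $\rho_n'$ if and only if $e^{i(\omega_n+\nu)z'}u_n$ has, at $\rho_n$, the limit profile*
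$$\mathcal M_{a,z',\nu}f(y,z):=e^{i\nu z}\,(\tau_a^\Sigma U_{z'}f)(y,z-z').$$

*Proof.* Consider 2. The transition from the box of $\rho_n$ to that of $\rho'_n$ has the form
$$(x,z)\mapsto(\psi_n(x),\,z-z'+\delta_n(x)).$$
The maps $\psi_n,\delta_n$ are bounded in $C^\infty$ and vanish at $x=a/\sqrt{\lambda_n}$. At that point $d\psi_n$ tends to $P=P_{z'}$, and the transition matrix of $F$ tends to $\Gamma_{z'}$. Put $x=y/\sqrt{\lambda_n}$. Then $\sqrt{\lambda_n}\,\psi_n\to P(y-a)$ in $C^1_{\rm loc}$.

The transition preserves $\mathcal A$, so $d\delta_n=\alpha_{m_n}-\psi_n^*\alpha_{m_n'}$. By (3.1), locally uniformly in $y$,
$$d(\omega_n\delta_n)\longrightarrow\tfrac12\Omega(y,dy)-\tfrac12\Omega\big(P(y-a),P\,dy\big)=\tfrac12\Omega(a,dy).$$
Hence $\omega_n\delta_n\to\frac12\Omega(a,y)$. Substitution in (2.1) gives the direct implication. The converse follows by compactness, since $\mathcal M_{a,z',\nu}$ is injective.

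For 1, make the same computation for $\phi^t$ read in the two boxes, with $a=0$, $z'=\nu=0$ and the matrices $P_t,\Gamma_t$. ∎

### 3.3 Gaussian packets and the normal bundle

Fix a real $\vartheta\in C_c^\infty(-\ell,\ell)$ with $\int\vartheta^2=1$. For $\rho\in T_m^*M$ put
$$f^G(y,z)=(2\pi)^{-d/2}e^{-|y|_m^2/4}\,\vartheta(z),\qquad G_\rho v=f^G_\rho\,v,\qquad G_\rho^*u=\int\overline{f^G_\rho}\;u\;dm\in F_m.$$
Here $v\in F_m$, and we use the trivialization of the box at $m$. The sections $G_\rho v$, $|v|\le1$, are wave packets. The components of $G_\rho^*u$ are scalar products of $u$ with wave packets.

For $\rho\in\Sigma$, let $\exp_N(\rho,b)$ be the covector of relative position (3.2) with $a=0$ and $z'=\nu=0$. (The gauge phase that [FT24] attaches to the Euclidean exponential map vanishes on these vectors.) Fix any $\mu\in(0,1)$ and a large $\omega_0$, and put
$$\mathcal N=\{(\rho,b):\ |\omega|\ge\omega_0,\ |b|_m\le\langle\omega\rangle^{\mu/2}\}.$$

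**Lemma 3.2.** *The map $\exp_N$ is injective on $\mathcal N$. Its Jacobian $j$ satisfies $j\asymp1$ there, and $j\to1$ as $|\omega|\to\infty$. For bounded $b$, the sections $G_{\exp_N(\rho,b)}v$ are wave packets at $\rho$ of length $<\ell$. Along a $\Sigma$-sequence their limit profile is $\tau_b^Nf^Gv$.*

Here and below the fibres of $F$ at $\rho$ and at $\exp_N(\rho,b)$ are identified by parallel transport.

*Proof.* We have $\exp_N(\rho,b)=\omega\,\mathcal E(m,b/\sqrt\lambda)$, where $\mathcal E(m,x)$ has coordinates $(x,0,-\frac12d\mathcal A(x,\cdot),1)$ in the box at $m$. The smooth map $\mathcal E$ sends the zero section of $H$ onto the graph of $\mathcal A$ in $\{\rho(X)=1\}$. It sends the fibre directions to the complementary bundle $N$. So it is a diffeomorphism for small $|x|$, and $|x|\le C|\omega|^{(\mu-1)/2}$ on $\mathcal N$.

By homogeneity, $j$ depends only on $(m,x)$. It equals $1$ at $x=0$, because $T\Sigma$ and $N$ are symplectically orthogonal.

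The sections are wave packets at $\rho$ by Lemma 2.3(2). The covectors $\exp_N(\rho_n,b)$ and $\rho_n[b,0,0]$ have the same base point, and by (3.1) they differ by $\sqrt{\lambda_n}\,(-\Omega(b,\cdot)+o(1))$. So the limit profile at $\rho_n[b,0,0]$ is $e^{-i\Omega(b,y)}f^Gv$. By Lemma 3.1(2), the limit profile at $\rho_n$ is
$$\tau^\Sigma_b\big(e^{-i\Omega(b,\cdot)}f^G\big)v=\tau_b^Nf^Gv.\qquad∎$$

## 4 Estimates for a contact Anosov vector field

### 4.1 The weight

Fix $\gamma$ with $0<1-\gamma<(1-\mu)\beta$. Put $p(\rho)=\lambda^{-1/2}\rho|_H$, and let $p_s,p_u$ be its restrictions to $E_s,E_u$. The cutoff and the weight of [FT24] are $\chi_{\Sigma,\sigma}=\mathbf 1_{|p|\le\sigma}$ and
$$W(\rho)=\mathcal W(|p_u|,|p_s|),\qquad\text{where}\quad\mathcal W(b_s,b_u)=\frac{\big\langle\langle b\rangle^{-\gamma}b_u\big\rangle^R}{\big\langle\langle b\rangle^{-\gamma}b_s\big\rangle^R}.\tag{4.1}$$
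The function $\mathcal W$ depends only on $|b_s|$ and $|b_u|$. Put $\Lambda=R(1-\gamma)\theta/2$. We choose $R$ so large that
$$R(1-\gamma)>K+d+2,\qquad c_F-\Lambda<\gamma_{K+1}^+.\tag{4.2}$$

**Lemma 4.1.**

1. *If $\rho'$ is near $\rho$, then*
$$\Big(\frac{\langle p(\rho')\rangle}{\langle p(\rho)\rangle}\Big)^{\pm1}\le CD,\qquad\Big(\frac{W(\rho')}{W(\rho)}\Big)^{\pm1}\le C\big(1+\langle p(\rho)\rangle^{1-\beta-\gamma}D\big)^{2R}.$$
*The weights $W$ and $W_\pm:=W\langle p\rangle^{\pm1}$ are temperate.*
2. *The map $\tilde\phi^t$ changes $W$ and $|p|$ by factors in $[C_t^{-1},C_t]$. For $t\ge0$ and $|p(\rho)|\ge C_t$ we have $W(\tilde\phi^t\rho)\le Ce^{-\Lambda t}W(\rho)$.*
3. *Let $\rho\in\Sigma$, and let $\rho'$ have relative position (3.2). Suppose that $\lambda$ is large enough in terms of $|w|$, or that $\rho'=\exp_N(\rho,b)$ with $(\rho,b)\in\mathcal N$. Then $W(\rho')\asymp\mathcal W(b)$ and $\langle p(\rho')\rangle\asymp\langle b\rangle$, with uniform constants.*

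*Proof.* We use the three properties of $\mathcal W$ in Lemma B.1. By the first, bounded factors in $|p_s|$ and $|p_u|$ may be ignored.

In a box, project $H$ along $X$ onto the $x$-space. The images of $E_s$ and $E_u$ are independent of $z$ and $\beta$-Hölder in $x$. If $\lambda'\asymp\lambda$, then up to a bounded factor $p(\rho')$ becomes the covector
$$e(\rho')=\lambda^{-1/2}\big(\xi'-\omega'\alpha(x')\big).$$

For 1, we have $e(\rho')-e(\rho)=O(D)$. Moving the splitting from $x$ to $x'$ changes the components of $e(\rho)$ by at most
$$C|p|\,(D/\sqrt\lambda)^\beta\le C\langle p\rangle^{1-\beta}D,$$
because $|p|\le\sqrt\lambda$. Now apply Lemma B.1(2). For points that are not near, temperateness follows from $W^{\pm1}\le C\lambda^R$.

For 2, the factors are bounded at fixed $t$ because the splitting is invariant. Let $t\ge0$. The flow multiplies $\big|\rho|_{E_u}\big|$ by some $k_1$ and divides $\big|\rho|_{E_s}\big|$ by some $k_2$, where $ce^{\theta t}\le k_i\le C_t$. Since $\omega$ is preserved,
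$$c\lambda/k_2\le\lambda\circ\tilde\phi^t\le Ck_1\lambda.$$
So $|p_u|$ is multiplied by at least $c\sqrt{k_1}$, and $|p_s|$ is divided by at least $c\sqrt{k_2}$. Apply Lemma B.1(3).

For 3, formula (3.1) shows that the unstable and stable components of $e(\rho')$ are $(-b_s,b_u)$ up to an error. In the first case the error tends to $0$ as $\lambda\to\infty$. In the second case it is $O(|b||x'|^\beta)$, where $x'=b/\sqrt\lambda$, and
$$\langle b\rangle^{-\gamma}|b||x'|^\beta\le C\lambda^{(\mu(1-\gamma)-(1-\mu)\beta)/2}\le C.$$
Apply Lemma B.1(2) again. ∎

### 4.2 The norm of a wave packet

From now on we identify a limit profile $f(y,z)$ with the function $(V^{-1}f)(q_1,q,z)$, where $V$ is the unitary map of Appendix A. By (A.3) and (A.4),
$$U_t=L_{A_t}\otimes\mathcal L_t,\qquad\tau_a^\Sigma=\pi(a_s,-a_u)\otimes1,\qquad\tau_b^N=1\otimes\pi(b),\qquad f^G=\vartheta\,\bar g_\rho\otimes g_\rho.\tag{4.3}$$
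The first factor acts on $q_1$, and the second on $q$ and $F$. Let $\mathcal H$ be the space of functions of $q$ defined in Appendix B, and put
$$\|f\|_*^2=\int\|f(q_1,\cdot,z)\|_{\mathcal H}^2\,dq_1\,dz.$$

**Lemma 4.2.** *Let $u_n$ be wave packets at $\rho_n$, of length $<L/2$. The following hold with $C$ independent of the sequence.*

1. *If $|p(\rho_n)|\to\infty$, then*
$$C^{-1}\|u_n\|_{L^2}-o(1)\le\frac{\|u_n\|_W}{W(\rho_n)}\le C\|u_n\|_{L^2}+o(1).$$
2. *If $\rho_n$ is a $\Sigma$-sequence and $u_n$ has limit profile $f$, then*
$$C^{-1}\|f\|_*-o(1)\le\|u_n\|_W\le C\|f\|_*+o(1).$$

*Proof.* For 1, consider the $L^2$ norms of $\mathcal Tu_n$ and of $W\mathcal Tu_n/W(\rho_n)$. The region $D(\rho_n,\cdot)>r$ contributes $O(1/r)$ to both. On the region $D\le r$, Lemma 4.1(1) gives $W\asymp W(\rho_n)$ for large $n$, with constants independent of $r$, because $1-\beta-\gamma<0$. Let $n\to\infty$ and then $r\to\infty$.

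For 2, let $w$ be as in (3.2) and put
$$e_w=e^{i\nu z}\,\vartheta(z-z')\ \pi(a_s,-a_u)g_0\otimes\pi(b)g_0.$$
By (A.1) and Plancherel's formula in $z$,
$$f=\int e_w\langle e_w,f\rangle\,dw,\qquad\|f\|_*^2=\int\mathcal W(b)^2\,|\langle e_w,f\rangle|^2\,dw.$$
The first integral converges in $\mathcal S$, and only $|z'|<L/2+\ell$ contributes.

For $|w|\le r$ and large $n$, the section $(e_w)_{\rho_n}$ is a wave packet at the point of relative position $w$, with bounds independent of $r$ and $n$. At that point $W\asymp\mathcal W(b)$, by Lemma 4.1(3). The two inequalities of Lemma 2.5 therefore give
$$\int_{|w|\le r}\mathcal W(b)^2|\langle e_w,f\rangle|^2\,dw\le C\liminf_n\|u_n\|_W^2,\qquad\limsup_n\|(f^r)_{\rho_n}\|_W\le C\|f\|_*,$$
where $f^r=\int_{|w|\le r}e_w\langle e_w,f\rangle\,dw$.

On Schwartz functions supported in $|z|\le3L/4$, the seminorm $f\mapsto\sup_{\rho\in\Sigma}\|f_\rho\|_W$ is bounded on bounded sets by Lemma 2.5. It is therefore continuous, and we may let $r\to\infty$. ∎

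**Proposition 4.3.** *Let $A$ be admissible and $c\ge0$. Suppose that the following hold for wave packets $u_n$ of length $<2\ell$.*

- **(far)** *Inequality (2.3) holds whenever $|p(\rho_n)|\to\infty$.*
- **(near)** *If $u_n$ has limit profile $f$ along a $\Sigma$-sequence, then $Au_n$ has a limit profile $f'$ with $\|f'\|_*\le c\|f\|_*$.*

*Then $\|A\|_{\rm ess}\le Cc$, with $C$ independent of $A$.*

*Proof.* Let $\rho_n\to\infty$. After extraction, either $|p(\rho_n)|\to\infty$ or $|p(\rho_n)|$ is bounded. In the second case $W(\rho_n)\asymp1$, and by Lemma 2.3(2) the $u_n$ are wave packets at $\omega_n\mathcal A(m_n)$. After another extraction, these points form a $\Sigma$-sequence and the profiles converge. Lemma 4.2(2) then gives (2.3) with constant $Cc$. Apply Proposition 2.6. ∎

Since $dm$ is invariant, $\|e^{tX_F}\|_{L^2}\le Ce^{c_Ft}$ for $t\ge0$. With Lemmas 4.1(2) and 4.2(1) and with (4.2), this shows:
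$$e^{tX_F}\ \text{ satisfies (far) with }\ c=Ce^{(c_F-\Lambda)t}\le Ce^{t\gamma_{K+1}^+},\qquad t\ge0.\tag{4.4}$$

### 4.3 The quantum operator

Let $g_\rho$ be the Gaussian and $\mathcal B_\rho$ the Bargmann transform of Appendix A. The operators in (1.2) are
$$\mathcal T_{N_s}u(\rho)=\mathcal B_\rho^\dagger\Big(b\mapsto\mathbf 1_{\mathcal N}(\rho,b)\,G^*_{\exp_N(\rho,b)}u\Big),$$
$$\mathcal T^\Delta_{N_s}h=\int_{\mathcal N}G_{\exp_N(\rho,b)}\,\big(\mathcal B_\rho h(\rho)\big)(b)\ j\,d\rho\,db,$$
$$\Upsilon_t^{1/2}(\tilde\phi^t\rho)=\langle g_{\tilde\phi^t\rho},\,L_{A_t}g_\rho\rangle^{-1}.\tag{4.5}$$
They do not depend on the frames, and $|\Upsilon_t^{1/2}|\le C_t$ by (A.5). Let $Q_t^r$ be defined like $Q_t$, with $\mathcal N$ replaced by $\mathcal N\cap\{|b|\le r\}$.

**Lemma 4.4.** *The operator $Q_t:\mathcal H_{W_-}\to\mathcal H_{W_+}$ is bounded, and $\|Q_t-Q_t^r\|_{\mathcal H_W}\le C_t/r$.*

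*Proof.* The derivatives of $\mathcal T_{N_s}u(\rho)$ at $0$ are
$$\int\mathbf 1_{\mathcal N}\ \partial^\alpha(\pi(b)g_\rho)(0)\ G^*_{\exp_N(\rho,b)}u\ db.$$
Apply the Cauchy–Schwarz inequality with (B.2), and then Lemmas 3.2, 4.1(3) and 2.5:
$$\int_\Sigma|T\mathcal T_{N_s}u(\rho)|^2\,d\rho\le C\int_{\mathcal N}\frac{\mathcal W(b)^2}{\langle b\rangle^2}\,|G^*_{\exp_N(\rho,b)}u|^2\,d\rho\,db\le C\|u\|^2_{W_-}.$$
If $h$ is a field of polynomials of degree $\le K$, the same lemmas and (B.1) give
$$\|\mathcal T_{N_s}^\Delta h\|_{W_+}^2\le C\int_{\mathcal N}\langle b\rangle^2\,\mathcal W(b)^2\,|(\mathcal B_\rho h(\rho))(b)|^2\,d\rho\,db\le C\int_\Sigma|h(\rho)|^2\,d\rho.$$
On such fields, $\Upsilon_t^{1/2}e^{tX_{\mathcal F}}$ has $L^2$ norm at most $C_t$. This proves the first claim.

For the part $|b|>r$ of either transform, repeat the estimate with $W$ in place of $W_\pm$. The unused factor $\langle b\rangle$ gains $1/r$. ∎

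**Proposition 4.5.** *Let $t\in\mathbb R$ and $r\geq1$. The operator $e^{-tX_F}Q_t^r$ sends wave packets at $\rho$ of length $<L'\le4\ell$ to wave packets at $\rho$ of length $<L'+2\ell$. For sequences of such packets:*

1. *If $|p(\rho_n)|\to\infty$, then $\|Q_t^ru_n\|_W=o(W(\rho_n))$.*
2. *If $u_n$ has limit profile $f$ along a $\Sigma$-sequence, then $e^{-tX_F}Q_t^ru_n$ has a limit profile $f'$, and*
$$\|f'-(1\otimes T)f\|_*\le C_t\,r^{-1}\|f\|_*.$$

*Proof.* Expand in a basis of the $F$-valued polynomials of degree $\le K$. By Lemmas 3.2 and 2.2,
$$e^{-tX_F}Q_t^ru=\int_\Sigma\ \sum_i\langle v'_{i,\rho'},u\rangle\,v_{i,\rho'}\ d\rho',\tag{4.6}$$
where the sum is finite and $v_{i,\rho'},v'_{i,\rho'}$ are wave packets at $\rho'$ of length $<\ell$. By Lemma 2.3(3), the integrand is $O(D(\rho,\rho')^{-\infty})$ as a wave packet at $\rho$. With (3.3), this proves the first assertion.

For $\rho'\in\Sigma$ we have $D(\rho,\rho')\ge c\langle p(\rho)\rangle$, by Lemma 4.1(1). So (4.6) is $\langle p(\rho)\rangle^{-1}$ times a wave packet, which proves 1.

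For 2, put $\rho'=\rho_n[a,z',\nu]$ and $\mathcal M=\mathcal M_{a,z',\nu}$. We compute the limit of the integrand of (4.6) in three steps.

- By Lemma 3.1(2), $u_n$ has limit profile $\mathcal M^{-1}f$ at $\rho'$, after multiplication by a constant phase. This phase cancels when we return to $\rho_n$.
- By Lemma 3.2 and (4.3), the truncated $\mathcal T_{N_s}$ at $\rho'$ becomes the partial scalar product with $\vartheta\bar g_{\rho'}$ in the variables $(z,q_1)$, followed by $\Pi_r=\mathcal B_{\rho'}^\dagger\mathbf 1_{|b|\le r}\mathcal B_{\rho'}$.
- Likewise, the truncated $\mathcal T_{N_s}^\Delta$ at $\tilde\phi^t\rho'$ sends a polynomial $h$ to the profile $\vartheta\,\bar g_{\tilde\phi^t\rho'}\otimes\Pi_rh$. Then $e^{-tX_F}$ acts as $U_t^{-1}$, by Lemma 3.1(1).

So the integrand has limit profile $\mathcal M\,E_{z'}\mathcal M^{-1}f$, where, in the variables $(z,q_1,q)$,
$$E_{z'}=|\vartheta\rangle\langle\vartheta|\ \otimes\ \Upsilon_t^{1/2}\big|L_{A_t}^{-1}\bar g_{\tilde\phi^t\rho'}\big\rangle\big\langle\bar g_{\rho'}\big|\ \otimes\ \mathcal L_t^{-1}\Pi_r\mathcal L_tT\Pi_r.$$
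All the data here are evaluated at the limiting base points, so $E_{z'}$ does not depend on $a$ or $\nu$. By dominated convergence,
$$f'=(2\pi)^{-d-1}\int\mathcal M\,E_{z'}\mathcal M^{-1}f\ da\,dz'\,d\nu.$$

The middle factor of $E_{z'}$ has rank one, and its trace is $1$ by (4.5). So by (A.1), integration in $a$ turns it into the identity. Integration in $\nu$ turns the first factor into multiplication by $\vartheta(z-z')^2$. Therefore
$$f'(q_1,\cdot,z)=\int\vartheta(z-z')^2\ \mathcal L_{z'}\Big(\mathcal L_t^{-1}(\Pi_rT)\,\mathcal L_t\,(T\Pi_r)\Big)\mathcal L_{z'}^{-1}\,f(q_1,\cdot,z)\ dz'.$$
By Lemma B.2, the bracket is $T+O(C_t/r)$ in operator norm on $\mathcal H$. Since $T$ commutes with $\mathcal L_{z'}$ and $\int\vartheta^2=1$, this proves 2. ∎

## 5 Proof of Theorem 1.1 (emergence of quantum dynamics)

Fix $t>0$, and apply Proposition 4.3 to the admissible operator $A=e^{tX_F}-Q_t^r$.

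By (4.4) and Proposition 4.5(1), condition (far) holds with $c=Ce^{t\gamma_{K+1}^+}$.

Suppose that $u_n$ has limit profile $f$ along a $\Sigma$-sequence. By Lemma 3.1(1) and Proposition 4.5(2), the limit profile of $Au_n$ is
$$\big(L_{A_t}\otimes\mathcal L_t(1-T)\big)f,$$
up to an error of norm at most $C_tr^{-1}\|f\|_*$. The factor $L_{A_t}$ is unitary. So by Proposition B.3, condition (near) holds with $c=Ce^{t(\gamma_{K+1}^++\epsilon)}+C_t/r$.

Letting $r\to\infty$ and using Lemma 4.4, we obtain
$$\|e^{tX_F}-Q_t\|_{\rm ess}\le Ce^{t(\gamma_{K+1}^++\epsilon)},\tag{5.1}$$
with $C$ independent of $t$.

It remains to insert $\hat\chi=\mathrm{Op}(\chi_{\Sigma,\sigma})$. By Lemma 2.5, $\hat\chi$ is bounded on $\mathcal H_W$ uniformly in $\sigma$. By the same lemma, $1-\hat\chi=\mathcal T^\dagger\mathbf 1_{|p|>\sigma}\mathcal T$ has norm at most $C/\sigma$ from $\mathcal H_{W_+}$ to $\mathcal H_W$, and from $\mathcal H_W$ to $\mathcal H_{W_-}$. So Lemma 4.4 gives
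$$\|Q_t-\hat\chi Q_t\hat\chi\|\le\|(1-\hat\chi)Q_t\|+\|\hat\chi Q_t(1-\hat\chi)\|\le C_t/\sigma.$$
Choose $\sigma_t$ with $C_t/\sigma_t\le e^{t(\gamma_{K+1}^++\epsilon)}$. The theorem follows from (5.1) and the definition of the essential norm. ∎

## 6 Proof of Theorem 1.2 (band structure)

The operators $e^{tX_F}$ are bounded on $\mathcal H_W$ locally uniformly in $t$, by Lemma 2.2 and (2.4). They depend continuously on $t$ on the dense subspace of smooth sections, so they form a strongly continuous group.

Choose $K_0$ with $\gamma^+_{K_0+1}<-C_1$, and choose $R$ satisfying (4.2) for $K_0$. The preceding results then hold for $-1\le K\le K_0$, where $T=0$ when $K=-1$.

Let $U$ and $\Pi$ be the classes of $e^{X_F}$ and $Q_0$ modulo compact operators. For every $\epsilon'>0$ and $n\in\mathbb N$,
$$\Pi^2=\Pi,\qquad U\Pi=\Pi U,\qquad\|U^n(1-\Pi)\|\le Ce^{n(\gamma_{K+1}^++\epsilon')},\qquad\|U^{-n}\Pi\|\le Ce^{-n(\gamma_K^--\epsilon')}.$$
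To see this, replace $Q_0$ by $Q_0^r$, apply Propositions 4.3 and 4.5 and (4.4), and let $r\to\infty$. The four statements then reduce respectively to $T^2=T$, to $T\mathcal L_1=\mathcal L_1T$, to Proposition B.3, and to $\|\mathcal L_{-n}T\|\le Cn_K(-n)$.

By Neumann series, $\zeta-U$ is invertible when
$$e^{\gamma_{K+1}^+}<|\zeta|<e^{\gamma_K^-},\qquad\text{with }\gamma_{-1}^-:=+\infty.\tag{6.1}$$

Suppose the theorem fails. Then there are points $z_n$ at distance at least $\epsilon$ from the bands, with $\operatorname{Re}z_n>-C_1$ and $|\operatorname{Im}z_n|\to\infty$, and unit vectors $u_n$, such that $(z_n-X_F)u_n\to0$ or $(z_n-X_F)^*u_n\to0$. We treat the first case. The second is the same argument for the adjoint group.

The growth bound of the group shows that $\operatorname{Re}z_n$ is bounded, so we may assume $e^{z_n}\to\zeta$. Let $K+1$ be the least index with $\gamma^+_{K+1}<\log|\zeta|$. Then (6.1) holds.

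For $v$ in the domain of $X_F^*$,
$$\langle v,u_n\rangle_W=z_n^{-1}\big(\langle X_F^*v,u_n\rangle_W+o(1)\big)\to0,$$
so $u_n\to0$ weakly. On the other hand,
$$(e^{z_n}-e^{X_F})u_n=\int_0^1e^{(1-s)z_n}\,e^{sX_F}(z_n-X_F)u_n\,ds\to0.$$
Since $\zeta-e^{X_F}$ is invertible modulo compact operators, $u_n\to0$ in norm. This is a contradiction. ∎

## Appendix A. The Bargmann transform and the tensor factorization

For $b=(b_s,b_u)\in\mathbb R^{2d}$ put
$$\pi(b)h(q)=e^{ib_u(q-b_s/2)}h(q-b_s).$$
Fourier inversion in $b_u$ gives the orthogonality relation [Fo89, Ch. 1]: for Schwartz functions $h_1,h_2$,
$$\int\pi(b)\,|h_2\rangle\langle h_1|\,\pi(b)^{-1}\,db=\langle h_1,h_2\rangle\,\mathrm{Id}.\tag{A.1}$$
For $P=\operatorname{diag}(A,A^{-T})$ we have
$$L_A\,\pi(b)=\pi(P^{-1}b)\,L_A.\tag{A.2}$$

The Fourier–Wigner transform
$$Vf(y)=(2\pi)^{-d/2}\int f\big(\tfrac12y_s-v,\ \tfrac12y_s+v\big)\,e^{-iv\cdot y_u}\,dv$$
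is unitary on $L^2(\mathbb R^{2d})$ and is an automorphism of $\mathcal S$. The substitutions $v\mapsto v-a_s/2$, $v\mapsto v+b_s/2$ and $v\mapsto Av$ give, respectively,
$$\tau_a^\Sigma V=V\big(\pi(a_s,-a_u)\otimes1\big),\qquad\tau_b^NV=V\big(1\otimes\pi(b)\big),\qquad(Vf)\circ P=V(L_A\otimes L_A)f.\tag{A.3}$$

In a frame at $\rho\in\Sigma$, the compatible metric has a positive symplectic matrix. Completing the square, it reads
$$|b|_m^2=b_s\cdot Z_1b_s+(b_u+Z_2b_s)\cdot Z_1^{-1}(b_u+Z_2b_s),$$
with $Z_1,Z_2$ symmetric and $Z_1>0$. Let $g_\rho$ be the positive multiple of $e^{-q\cdot(Z_1+iZ_2)q/2}$ with $L^2$ norm $1$. It depends only on $m$ and on the sign of $\omega$, and it is continuous in $m$. A Gaussian integral gives
$$V(\bar g_\rho\otimes g_\rho)(y)=(2\pi)^{-d/2}\langle\pi(y)g_\rho,g_\rho\rangle=(2\pi)^{-d/2}e^{-|y|_m^2/4}.\tag{A.4}$$

The **Bargmann transform** is $\mathcal B_\rho h(b)=\langle\pi(b)g_\rho,h\rangle$. By (A.1), $\mathcal B_\rho^\dagger\mathcal B_\rho=\mathrm{Id}$. We write $g_0$ and $\mathcal B_0$ in the standard case $Z_1=1$, $Z_2=0$.

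By (A.3) and (A.4), $|\langle g_{\tilde\phi^t\rho},L_{A_t}g_\rho\rangle|^2$ is the integral of $(2\pi)^{-d}e^{-(|y|^2+|P_ty|^2)/4}$, where the norms are those of the metric on $H$. Hence
$$|\Upsilon_t|=\det\big(\tfrac12(1+P_t^\dagger P_t)\big)^{1/2},\tag{A.5}$$
which is the metaplectic correction of [FT24].

## Appendix B. Cocycles of linear contractions

### B.1 The model weight

**Lemma B.1.** *The function $\mathcal W$ of (4.1) has the following properties.*

1. *Multiplying $|b_s|$ and $|b_u|$ by factors $\asymp1$ multiplies $\mathcal W$ by a factor $\asymp1$.*
2. *We have $(\mathcal W(b')/\mathcal W(b))^{\pm1}\le\big(1+C\langle b\rangle^{-\gamma}|b'-b|\big)^{2R}$.*
3. *Let $|b_s'|=k_1|b_s|$ and $|b_u'|=|b_u|/k_2$, where $1\le k\le k_1,k_2\le k'$. If $|b|\ge2k'$, then $\mathcal W(b')\le Ck^{-R(1-\gamma)}\mathcal W(b)$.*

*Proof.* Property 1 is immediate.

For 2, note that
$$\big|\langle b'\rangle^{-\gamma}b'-\langle b\rangle^{-\gamma}b\big|\le C\langle b\rangle^{-\gamma}|b'-b|.$$
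If $|b'-b|\le\langle b\rangle/2$, this is the mean value inequality. Otherwise both terms on the left are at most $C|b'-b|^{1-\gamma}$. Now use $\langle v'\rangle\le\langle v\rangle(1+|v'-v|)$.

For 3, when $\max(|b_s|,|b_u|)\ge1$ we have
$$\mathcal W(b)^{1/R}\asymp\frac{\max(|b_s|^\gamma,|b_u|)}{\max(|b_u|^\gamma,|b_s|)}.$$
The right side is continuous, and is piecewise equal to $|b_s|^{\gamma-1}$, $|b_u|^{1-\gamma}$ or $|b_u|/|b_s|$. Along the path $(k_1^s|b_s|,\,k_2^{-s}|b_u|)$, $0\le s\le1$, each of these has logarithmic derivative at most $-(1-\gamma)\log k$. ∎

### B.2 The model space and the Taylor projector

Let $\mathcal H$ be the space of $F_m$-valued tempered distributions $h$ on $E_s(m)\simeq\mathbb R^d$ such that
$$\|h\|_{\mathcal H}=\|\mathcal W\,\mathcal B_0h\|_{L^2}<\infty.$$
We assume (4.2) and put $\Pi_r=\mathcal B_\rho^\dagger\mathbf 1_{|b|\le r}\mathcal B_\rho$.

The kernel of $\mathcal B_\rho\mathcal B_0^\dagger$ is $O(\langle b'-b\rangle^{-\infty})$. By (A.2), the kernel of $\mathcal B_0L_{A_t}\mathcal B_0^\dagger$ is $O_t(\langle b'-P_t^{-1}b\rangle^{-\infty})$. By Lemma B.1 and Schur's test, $\mathcal B_\rho$ and $\mathcal B_\rho^\dagger$ are therefore uniformly bounded between $\mathcal H$ and $L^2(\mathcal W^2db)$. For the same reason, $\mathcal L_t$ is bounded on $\mathcal H$, locally uniformly in $t\in\mathbb R$.

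**Lemma B.2.** *Uniformly in $\rho$,*
$$\big\|\langle b\rangle\,\mathcal W\,\mathcal B_\rho q^\alpha\big\|_{L^2}\le C\qquad(|\alpha|\le K),\tag{B.1}$$
$$\big\|\langle b\rangle\,\mathcal W^{-1}\,\partial^\alpha(\pi(b)g_\rho)(q)\big\|_{L^2(db)}\le C\langle q\rangle^{R+1}\qquad(|\alpha|\le K+1).\tag{B.2}$$
*Every $h\in\mathcal H$ is of class $C^{K+1}$, with $|\partial^\alpha h(q)|\le C\langle q\rangle^{R+1}\|h\|_{\mathcal H}$ for $|\alpha|\le K+1$. The projector $T$ is bounded on $\mathcal H$, and*
$$\|\Pi_rT-T\|+\|T\Pi_r-T\|\le C/r.$$

*Proof.* From $\langle b\rangle\le\langle b_s\rangle\langle b_u\rangle$ we get
$$c\,\langle b_u\rangle^{R(1-\gamma)}\langle b_s\rangle^{-R}\le\mathcal W(b)\le C\,\langle b_u\rangle^R\langle b_s\rangle^{-R(1-\gamma)}.$$
Since $g_\rho$ is a Gaussian,
$$|\mathcal B_\rho q^\alpha(b)|\le C\langle b_s\rangle^{|\alpha|}e^{-c|b_u|^2},\qquad|\partial^\alpha(\pi(b)g_\rho)(q)|\le C\langle b_u\rangle^{|\alpha|}e^{-c|q-b_s|^2}.$$
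With (4.2), these bounds give (B.1) and (B.2).

Next, apply the Cauchy–Schwarz inequality to
$$\partial^\alpha h(q)=\int\partial^\alpha(\pi(b)g_\rho)(q)\ \mathcal B_\rho h(b)\,db.$$
This bounds the derivatives of $h$, and with (B.1) it bounds $T$. On $|b|>r$, the factor $\langle b\rangle$ in (B.1) and (B.2) gains $1/r$, which gives the last estimate. ∎

### B.3 The Taylor remainder

**Proposition B.3.** *For every $\epsilon>0$ there is $C$ such that, at every base point and for all $t\ge0$,*
$$\|\mathcal L_t(1-T)\|_{\mathcal H}\le Ce^{t(\gamma_{K+1}^++\epsilon)}.$$

*Proof.* Put $[h]_r=\|\mathbf 1_{|b|\le r}\mathcal B_0h\|_{L^2}$.

*Weak estimate.* Taylor's formula and Lemma B.2 give
$$|(1-T)h(q)|\le C|q|^{K+1}\langle q\rangle^{R+1}\|h\|_{\mathcal H}.$$
Since $\|A_t\|\le C$ for $t\geq0$, it follows that
$$|\mathcal L_t(1-T)h(q)|\le C\,n_{K+1}(t)\,\langle q\rangle^{R+K+2}\|h\|_{\mathcal H}.$$
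Hence, by (1.1),
$$[\mathcal L_t(1-T)h]_r\le C_r\,e^{t(\gamma_{K+1}^++\epsilon)}\|h\|_{\mathcal H}.\tag{B.3}$$

*Strong estimate.* The operator $Y=\mathcal B_0L_{A_t}\mathcal B_0^\dagger$ has $L^2$ norm $1$. Write
$$\mathcal WY\mathcal W^{-1}=Y\,\frac{\mathcal W\circ P_t^{-1}}{\mathcal W}+Y'.$$
By Lemma B.1(1,2), the kernel of $Y'$ is $O_t\big(\langle b\rangle^{-\gamma}\langle b'-P_t^{-1}b\rangle^{-\infty}\big)$. So $\|Y'\mathbf 1_{|b|>r}\|\le C_tr^{-\gamma}$. By Lemma B.1(1,3), the quotient is at most $Ce^{-\Lambda t}$ for $|b|\ge C_t$. Therefore, for $r$ large enough in terms of $t$,
$$\|\mathcal L_th\|_{\mathcal H}\le Ce^{(c_F-\Lambda)t}\|h\|_{\mathcal H}+C_{t,r}\,[h]_r.\tag{B.4}$$

*Iteration.* By (4.2), we can fix $t_0>0$ with $Ce^{(c_F-\Lambda)t_0}\le e^{t_0\gamma_{K+1}^+}$, and then fix $r$. Put $h_j=\mathcal L_{jt_0}(1-T)h$. By (B.3) and (B.4),
$$\|h_{j+1}\|_{\mathcal H}\le e^{t_0\gamma_{K+1}^+}\|h_j\|_{\mathcal H}+Ce^{jt_0(\gamma_{K+1}^++\epsilon)}\|h\|_{\mathcal H}.$$
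Summing a geometric series gives the claim at the times $jt_0$. The other times follow because $\mathcal L_t$ is uniformly bounded for $0\le t\le t_0$. ∎
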